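\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\eps{\varepsilon}
\newcommand{\esssup}{\operatorname{ess\,sup}}
\newcommand{\essinf}{\operatorname{ess\,inf}}
\newcommand{\dv}{\operatorname{div}_{\mu}}
\newcommand{\one}{\mathbf 1}

\title{Surface measures in infinite dimension via coordinate lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28C20}
\keywords{Gaussian measures, surface measures, one-dimensional sections}

\begin{document}

\begin{abstract}
We give an explicit formula for the Gaussian surface measures of Da Prato,
Lunardi and Tubaro. It reduces their existence theorem to calculus in one
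variable, with no compactness or representation argument.
\end{abstract}

\maketitle

\section{Introduction}

Consider a nondegenerate centered Gaussian measure $\mu$ on a separable Banach
space $X$, with Cameron--Martin space $H$. Let $p>1$, and let
$G\in W^{1,p}(X,\mu)$ be a quasicontinuous function such that
$\Psi:=D_HG/|D_HG|_H^2$ belongs to $W^{1,p}(X,\mu;H)$.

The main theorem of Da Prato, Lunardi and Tubaro \cite[Thm.~3.5]{DLT14} attaches
to \emph{every} level set $G^{-1}(r)$ a unique Borel measure $\sigma_r^G$ such that
\begin{equation}\label{goal}
\frac{d}{dr}\int_{\{G<r\}}\varphi\,d\mu=\int_X\varphi\,d\sigma_r^G
\end{equation}
for all bounded and uniformly continuous $\varphi$. We give a short proof of this
theorem, under the same assumptions.

The definition of surface measures through \eqref{goal} goes back to Airault and
Malliavin \cite{AM}, who treated smooth $G$. In the existing proofs, an integration
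by parts shows that the derivative exists for regular $\varphi$, and the difficulty
is to prove that the resulting functional is a measure. In \cite{DLT14} the
functional is extended with the help of the disintegration theorem and represented
on compact sets by the Riesz theorem. A loss of mass is then ruled out by cut-off
functions built from a Minkowski functional. The shortest route known to us is that
of Bogachev and Malofeev \cite{BM} and of \cite[\S3]{DLT18}, which also covers
non-Gaussian measures. There the difficulty is handled by a sequential completeness
theorem for measures \cite[Cor.~8.6.3]{BogaMT}, which rests on Prokhorov's theorem.
On either route, if $G$ is discontinuous, one more argument is needed to see that
the measure lives on $G^{-1}(r)$.

Here we write the measure down. Fix an orthonormal basis $\{v_k\}$ of $H$, let
$\psi_k$ be the components of $\Psi$, and split $\mu$ into the standard Gaussian
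measure $\gamma(t)dt$ along $v_k$ and a measure $\mu_k$ on a complementary
hyperplane $Y_k$. Then
\begin{equation}\label{formula}
\sigma_r^G(B)=\sum_{k}\int_{Y_k}\ \sum_{t:\;G(y+tv_k)=r}
(\one_B|\psi_k|)(y+tv_k)\,\gamma(t)\ \mu_k(dy).
\end{equation}
This is a superposition of point masses located on $G^{-1}(r)$, so countable
additivity and concentration on the level set are automatic. The formula works
because $\psi_k$ is continuous along almost every line parallel to $v_k$ and has the
sign of the derivative of $G$ along that line. Between two consecutive zeros of
$\psi_k$, the function $G$ is therefore strictly monotone, and \eqref{goal} comes
down to the substitution $r=G(y+tv_k)$. The same computation proves that the
derivative in \eqref{goal} exists for every bounded continuous $\varphi$. We need no
preliminary result on the law of $G$, and $\varphi$ is never differentiated.

The ingredients are classical. For a smooth hypersurface of $\R^n$ with unit normal
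$\nu$, formula \eqref{formula} amounts to writing $dS=\sum_k\nu_k^2\,dS$ and
projecting the $k$-th term on the $k$-th coordinate hyperplane, as in the textbook
proof of the divergence theorem. Sums over level crossings appear in Banach's
indicatrix formula \cite{Banach} and in Kac--Rice formulae; see \cite{AP} for closed
formulae valid at a fixed level. In infinite dimension, surface measures were built
on smooth graphs by Uglanov \cite{Ug} (see \cite{WYZ} for a recent local
construction) and from finite dimensional sections by Feyel and de La Pradelle
\cite{FP}. Sections are also a standard tool for Gaussian perimeters
\cite{AMMP,Hino}. What we add is the observation that the assumption on $\Psi$ makes
the one-dimensional computation valid at every level, and summable over $k$
uniformly in the level.

The whole proof consists of Lemma \ref{lines}, Lemma \ref{oneD} and the proof of
Theorem \ref{main}. In \S\ref{further}, which is not needed for it, we recover the
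results of \cite{DLT14} on capacities, traces, integration by parts and
nontriviality of $\sigma_r^G$.

\section{Notation and preliminaries}

Let $Q:X^*\to X$ be the covariance of $\mu$. We choose the orthonormal basis of $H$
in the form $v_k=Q\hat v_k$ with $\hat v_k\in X^*$, so that
$\hat v_j(v_k)=\delta_{jk}$. Set $Y_k=\ker\hat v_k$ and
$\gamma(t)=(2\pi)^{-1/2}e^{-t^2/2}$. The standard normal variable $\hat v_k(x)$ and
the vector $x-\hat v_k(x)v_k\in Y_k$ are jointly Gaussian and uncorrelated, hence
independent. If $\mu_k$ denotes the law of the latter, then
\begin{equation}\label{fubini}
\int_X f\,d\mu=\int_{Y_k}\int_\R f^y(t)\gamma(t)\,dt\,\mu_k(dy),
\qquad f^y(t):=f(y+tv_k),
\end{equation}
for nonnegative or integrable $f$. The index $k$ in $f^y$ will be clear from the
context. All functions on $X$ are taken to be Borel. We write $C_b$ for the bounded
continuous functions, $BUC$ for the bounded uniformly continuous ones, and $C^1_b$
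for the bounded $C^1$ functions with bounded derivative.

Let $1<p<\infty$ and $p'=p/(p-1)$. As usual, $W^{1,p}(X,\mu)$ is the completion of
the smooth cylindrical functions in the norm $\|f\|_{L^p}+\||D_Hf|_H\|_{L^p}$, where
$D_H$ is the gradient along $H$, and $D_kf=\langle D_Hf,v_k\rangle_H$. Its analogue
for vector fields, with the Hilbert--Schmidt norm on derivatives, is
$W^{1,p}(X,\mu;H)$. The capacity $C_p(B)$ of a set $B$ is the infimum of
$\|h\|_{W^{1,p}}$ over all $h$ such that $h\geq1$ a.e.\ on some open set containing
$B$. A function is $C_p$-quasicontinuous if there are open sets $A$ of arbitrarily
small capacity such that its restriction to $X\setminus A$ is continuous.

We quote two textbook facts, both of which belong to the setting of
\cite[\S2]{DLT14}.
\begin{itemize}
\item[(A)] Each element of $W^{1,p}(X,\mu)$ admits a $C_p$-quasicontinuous version
\cite[Thm.~5.9.6]{Boga}.
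\item[(B)] If $\Psi=\sum_k\psi_kv_k\in W^{1,p}(X,\mu;H)$, then the series
$\sum_k(D_k\psi_k-\hat v_k\psi_k)$ that defines the divergence $\dv\Psi$ converges
in $L^p(X,\mu)$ \cite[Prop.~5.8.8]{Boga}.
\end{itemize}
We also use the absolute continuity of Sobolev functions on lines. This property is
well known (cf.\ \cite{Sugita}). We include a proof because we need it for a
prescribed version.

\begin{Lemma}\label{lines}
Let $f\in W^{1,p}(X,\mu)$ be $C_p$-quasicontinuous, and fix $k$. For $\mu_k$-a.e.\
$y$, the function $f^y$ is locally absolutely continuous, with derivative $(D_kf)^y$.
\end{Lemma}

\begin{proof}
If $\|h_n\|_{W^{1,p}}\leq2^{-n}$, then by \eqref{fubini} both $h_n^y$ and
$(D_kh_n)^y$ tend to $0$ in $L^1_{loc}(\R)$ for a.e.\ $y$. Take $h_n=f-f_n$ with
smooth cylindrical $f_n$. It follows that, for any $f\in W^{1,p}(X,\mu)$ and a.e.\
$y$, we have $f^y\in W^{1,1}_{loc}(\R)$ with weak derivative $(D_kf)^y$.

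It remains to see that $f^y$ is continuous. Choose open sets $A_n$ and new functions
$h_n$ such that $f|_{X\setminus A_n}$ is continuous, $h_n\geq1$ a.e.\ on $A_n$, and
$\|h_n\|_{W^{1,p}}\leq2^{-n}$. For a.e.\ $y$ we have $h_n^y\geq1$ a.e.\ on the open
set $\{t:\,y+tv_k\in A_n\}$ for all $n$, while $h_n^y\to0$ in $W^{1,1}(I)$, hence in
$L^\infty(I)$, for every bounded open interval $I$. So the segment $y+Iv_k$ misses
$A_n$ for large $n$, and $f^y$ is continuous on $I$.
\end{proof}

\section{Construction of surface measures}

Our assumptions are those of \cite{DLT14}: the function $G\in W^{1,p}(X,\mu)$ is
$C_p$-quasicontinuous, $D_HG\neq0$ a.e., and
\begin{equation}\label{G}
\Psi=\frac{D_HG}{|D_HG|_H^2}\in W^{1,p}(X,\mu;H).
\end{equation}
We fix $C_p$-quasicontinuous versions $\psi_k$ of the components $D_kG/|D_HG|_H^2$
of $\Psi$, and we set
$$\beta_k=D_k\psi_k-\hat v_k\psi_k,\qquad w_k=\psi_kD_kG .$$
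Since $w_k=(D_kG)^2/|D_HG|_H^2$ a.e., the following relations hold $\mu$-a.e.:
\begin{equation}\label{w}
w_k\geq0,\qquad \sum_kw_k=1,\qquad w_k>0\ \text{ where }\psi_k\neq0 .
\end{equation}
For $\varphi\in L^1(X,\mu)$ we write
$$F_\varphi(r)=\int_{\{G<r\}}\varphi\,d\mu,\qquad r\in\R,$$
and $q_\varphi=F_\varphi'$ whenever the derivative exists.

\subsection{Densities in one dimension}

\begin{Lemma}\label{oneD}
Let $g,u:\R\to\R$ be locally absolutely continuous. Assume that $u$, $u'$, $ug'$
belong to $L^1(\R)$ and that $ug'>0$ a.e.\ on $\{u\neq0\}$. Set
$$m_r=\sum_{t:\;g(t)=r}|u(t)|\,\delta_t .$$
Then for every $r\in\R$ and $\phi\in C_b(\R)$ we have
\begin{equation}\label{1d}
m_r(\R)=\int_{\{g<r\}}u'\,dt,\qquad
\int_\R\phi\,dm_r=\frac{d}{dr}\int_{\{g<r\}}\phi\,ug'\,dt,
\end{equation}
and the last derivative is continuous in $r$.
\end{Lemma}

\begin{proof}
Let $J$ be a connected component of the open set $\{u\neq0\}$. Then $u$ tends to $0$
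at both ends of $J$; at an infinite end this follows from $u,u'\in L^1(\R)$. On $J$
the function $g$ is strictly increasing if $u>0$ and strictly decreasing if $u<0$. So
$g(J)$ is an open interval, and $g|_J$ has a continuous inverse $\tau:g(J)\to J$.

We claim that
\begin{equation}\label{J1}
m_r(J)=\int_{J\cap\{g<r\}}u'\,dt .
\end{equation}
If $r\notin g(J)$, the domain of integration is $\emptyset$ or $J$, and both sides
vanish. If $r\in g(J)$, the domain is the part of $J$ to the left of $\tau(r)$ when
$u>0$, and the part to the right when $u<0$. In both cases the two sides equal
$|u(\tau(r))|$.

Next, $\eta_J(r):=\int_J\phi\,dm_r$ equals $(\phi|u|)(\tau(r))$ on $g(J)$ and $0$
elsewhere. It is continuous on $\R$, because $\phi$ is bounded and $u$ tends to $0$
at the ends of $J$. Since $ug'=|u||g'|$ a.e., the substitution $r=g(t)$ gives
\begin{equation}\label{J2}
\int_{J\cap\{a\leq g<b\}}\phi\,ug'\,dt=\int_a^b\eta_J(r)\,dr,\qquad a<b .
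\end{equation}

Now we sum over the countably many components. As $u'=0$ a.e.\ on $\{u=0\}$, the
first identity in \eqref{1d} follows from \eqref{J1}. Again by \eqref{J1},
$|\eta_J|\leq\|\phi\|_\infty\int_J|u'|\,dt$. Hence the series
$\sum_J\eta_J(r)=\int_\R\phi\,dm_r$ converges uniformly and its sum is continuous.
The second identity then follows by summing \eqref{J2}.
\end{proof}

\subsection{Surface measures}

The following statement contains Theorem 3.5 of \cite{DLT14}, together with
Lemma 3.1 and Proposition 3.4 of that paper.

\begin{Theorem}\label{main}
For every $r\in\R$, formula \eqref{formula} defines a finite Borel measure
$\sigma_r^G$ on $X$, and $\sigma_r^G(X\setminus G^{-1}(r))=0$. For every
$\varphi\in C_b(X)$ we have $F_\varphi\in C^1_b(\R)$ and
\begin{equation}\label{repr}
q_\varphi(r)=\int_X\varphi\,d\sigma_r^G .
\end{equation}
No other Borel measure satisfies \eqref{repr} for all $\varphi\in BUC(X)$. Finally,
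$$\sigma_r^G(X)=q_1(r)=\int_{\{G<r\}}\dv\Psi\,d\mu,$$
so that $\sigma_r^G\neq0$ if and only if $q_1(r)>0$.
\end{Theorem}

\begin{proof}
\emph{Step 1: one line.} Fix $k$. By Lemma \ref{lines}, for $\mu_k$-a.e.\ $y$ the
functions $g=G^y$ and $u=\psi_k^y\gamma$ are locally absolutely continuous. Since
$\gamma'(t)=-t\gamma(t)$ and $\hat v_k(y+tv_k)=t$, they satisfy
$$u'=\beta_k^y\gamma,\qquad ug'=w_k^y\gamma\qquad\text{a.e.\ in }\R .$$
The functions $\psi_k,\beta_k,w_k$ are $\mu$-integrable. So by \eqref{fubini} and
\eqref{w}, Lemma \ref{oneD} applies for all $y$ outside a $\mu_k$-null Borel set,
which does not depend on $r$ and which we discard. Let $m_{r,y}$ be the image of
$m_r$ under $t\mapsto y+tv_k$. It is concentrated on $G^{-1}(r)$, and for
$\varphi\in C_b(X)$ the identities \eqref{1d} read
\begin{equation}\label{line}
m_{r,y}(X)=\int_{\{G^y<r\}}\beta_k^y\gamma\,dt,\qquad
\int_X\varphi\,dm_{r,y}=\frac{d}{dr}\int_{\{G^y<r\}}(\varphi w_k)^y\gamma\,dt .
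\end{equation}

\emph{Step 2: one direction.} The derivative in \eqref{line} is a Borel function of
$y$, as a limit of difference quotients. The indicator function of an open set
$O\neq X$ is the increasing limit of the $BUC$ functions
$\min\{1,n\operatorname{dist}(\cdot,X\setminus O)\}$. So $y\mapsto m_{r,y}(B)$ is
Borel for open $B$, and then for all Borel $B$ by the $\pi$--$\lambda$ theorem. Thus
$$\sigma_{r,k}(B):=\int_{Y_k}m_{r,y}(B)\,\mu_k(dy)$$
is a Borel measure concentrated on $G^{-1}(r)$. It is the $k$-th term of
\eqref{formula}.

The derivative in \eqref{line} is continuous in $r$ and bounded in modulus by
$\|\varphi\|_\infty\int_\R|\beta_k^y|\gamma\,dt$, a $\mu_k$-integrable function of
$y$. We may therefore integrate \eqref{line} in $y$ and exchange derivative and
integral. By \eqref{fubini} we get $F_{\varphi w_k}\in C^1(\R)$ and
\begin{equation}\label{direction}
\sigma_{r,k}(X)=\int_{\{G<r\}}\beta_k\,d\mu,\qquad
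\int_X\varphi\,d\sigma_{r,k}=F_{\varphi w_k}'(r).
\end{equation}

\emph{Step 3: all directions.} The sum $\sigma_r^G=\sum_k\sigma_{r,k}$ is a Borel
measure concentrated on $G^{-1}(r)$. By \eqref{direction} and (B), its total mass is
$\int_{\{G<r\}}\dv\Psi\,d\mu\leq\|\dv\Psi\|_{L^1}$, and
$$\sup_{r\in\R}\ \sum_{k>n}\sigma_{r,k}(X)\leq
\Big\|\sum_{k>n}\beta_k\Big\|_{L^1(X,\mu)}\longrightarrow0
\qquad\text{as }n\to\infty .$$
The measures $\sigma_{r,k}$ are nonnegative, so $\sum_kF_{\varphi w_k}'(r)$ converges
to $\int_X\varphi\,d\sigma_r^G$ uniformly in $r$. On the other hand,
$\sum_kF_{\varphi w_k}=F_\varphi$ by \eqref{w} and dominated convergence.
Differentiating term by term, we obtain $F_\varphi\in C^1_b(\R)$ and \eqref{repr}.
The choice $\varphi\equiv1$ gives $\sigma_r^G(X)=q_1(r)$.

Uniqueness holds because, as in Step 2, the integrals of $BUC$ functions determine a
finite Borel measure on open sets, and hence on all Borel sets.
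\end{proof}

\begin{Remark}
In \cite{DLT14} the concentration property is phrased as an inclusion of the support
of $\sigma_r^G$ in $G^{-1}(r)$. If $G^{-1}(r)$ is closed, in particular if $G$ is
continuous, Theorem \ref{main} gives this inclusion for the topological support. In
general the phrase has to be read as $\sigma_r^G(X\setminus G^{-1}(r))=0$. For
instance, let $X=\R^3$ and $p=2$, and set $G(x)=x_1$ for $x\neq0$, $G(0)=1$. This
function is quasicontinuous because points have null capacity. The origin lies in
the topological support of $\sigma_0^G$ but not in $G^{-1}(0)$.
\end{Remark}

\subsection{Traces and integration by parts formulae}\label{further}

We first read two more properties off the construction.

\begin{Proposition}
If $B$ is a Borel set with $C_s(B)=0$ for some $s>1$, then $\sigma_r^G(B)=0$ for all
$r\in\R$.
\end{Proposition}

\begin{proof}
Apply the second part of the proof of Lemma \ref{lines}, with exponent $s$, to open
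sets $A_n\supset B$. For each $k$ and $\mu_k$-a.e.\ $y$, the line $y+\R v_k$ misses
$B$. So all the terms in \eqref{formula} vanish.
\end{proof}

\begin{Proposition}\label{trace}
Let $f\in W^{1,p'}(X,\mu)$ be $C_{p'}$-quasicontinuous. Then $F_f\in C^1_b(\R)$, and
for every $r\in\R$ we have $f\in L^1(X,\sigma_r^G)$ and
$$q_f(r)=\int_Xf\,d\sigma_r^G
=\int_{\{G<r\}}\big(f\dv\Psi+\langle D_Hf,\Psi\rangle_H\big)\,d\mu .$$
\end{Proposition}

\begin{proof}
Splitting $f$ into its positive and negative parts, we may assume $f\geq0$. Repeat
the proof of Theorem \ref{main} with $\varphi\equiv1$ and with $f\psi_k$, $fw_k$,
$f\beta_k+\psi_kD_kf$ in place of $\psi_k$, $w_k$, $\beta_k$. These functions are
integrable by H\"older's inequality. By Lemma \ref{lines} and the product rule, Lemma
\ref{oneD} applies to $g=G^y$ and $u=(f\psi_k)^y\gamma$ for a.e.\ $y$. In Step 3 we
have $\sum_kfw_k=f$, and $\sum_k(f\beta_k+\psi_kD_kf)$ converges in $L^1(X,\mu)$ to
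$f\dv\Psi+\langle D_Hf,\Psi\rangle_H$. By \eqref{formula}, the resulting measure is
$f\sigma_r^G$.
\end{proof}

Applied to $|f|$, the proposition gives
$\|f\|_{L^1(\sigma_r^G)}\leq C\|f\|_{W^{1,p'}}$ with $C$ independent of $f$ and $r$.
Hence the restriction of $f$ to $G^{-1}(r)$ agrees $\sigma_r^G$-a.e.\ with the trace,
which is defined in \cite{DLT14} by approximation with $C^1_b$ functions.

The integration by parts formula now follows from the cut-off argument of
\cite[Prop.~4.1]{CL} and \cite[Prop.~3.8]{DLT14}, which we recall.

\begin{Corollary}\label{parts}
Let $\varphi\in W^{1,p'}(X,\mu)$ and $k$ be such that $\varphi D_kG$ belongs to
$C_b(X)$ or to $W^{1,p'}(X,\mu)$. Then
$$\int_{\{G<r\}}(D_k\varphi-\hat v_k\varphi)\,d\mu
=\int_{G^{-1}(r)}\varphi D_kG\,d\sigma_r^G,\qquad r\in\R,$$
where on the right we take the continuous, or a $C_{p'}$-quasicontinuous, version of
$\varphi D_kG$.
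\end{Corollary}

\begin{proof}
Let $\theta_\eps=\min\{1,(r-G)^+/\eps\}$. For $\mu_k$-a.e.\ $y$ the function
$(\varphi\theta_\eps)^y\gamma$ belongs to $W^{1,1}(\R)$, so its derivative has
integral zero. Integrating in $y$, we find
$$\int_X(D_k\varphi-\hat v_k\varphi)\,\theta_\eps\,d\mu
=\frac{F_{\varphi D_kG}(r)-F_{\varphi D_kG}(r-\eps)}{\eps}.$$
Let $\eps\to0^+$, using dominated convergence on the left, and Theorem \ref{main} or
Proposition \ref{trace} on the right.
\end{proof}

The assumption holds if $\varphi\in C^1_b(X)$ and
$D_kG\in C_b(X)\cup W^{1,p'}(X,\mu)$. It also holds if $\varphi\in W^{1,s_1}(X,\mu)$
and $D_kG\in W^{1,s_2}(X,\mu)$ with $1/s_1+1/s_2+1/p\leq1$. These include the cases
treated in \cite{DLT14}.

\begin{Corollary}
If $D_kG\in C_b(X)\cup W^{1,p'}(X,\mu)$ for every $k$, then $\sigma_r^G\neq0$ if and
only if $\essinf G<r<\esssup G$.
\end{Corollary}

\begin{proof}
If $r$ is outside this interval, then $F_1$ is constant on a closed half-line
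containing $r$, and $q_1(r)=0$. Conversely, assume $\sigma_r^G=0$. Set $E=\{G<r\}$
and, for any $n$,
$$\chi(\xi)=\int_E\exp\Big(i\sum_{j\leq n}\xi_j\hat v_j\Big)\,d\mu,
\qquad\xi\in\R^n .$$
Corollary \ref{parts}, applied to the real and imaginary parts of the integrand,
gives $\partial_k\chi=-\xi_k\chi$ for $k\leq n$. So
$\chi(\xi)=\mu(E)e^{-|\xi|^2/2}$, which means that $E$ is independent of
$(\hat v_1,\dots,\hat v_n)$. The span of the $\hat v_j$ is dense in $X^*$ for the
$L^2(X,\mu)$ norm, so they generate the Borel $\sigma$-algebra up to null sets. Thus
$E$ is independent of itself, $\mu(E)\in\{0,1\}$, and $r$ is outside the interval.
\end{proof}

\end{document}
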